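\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{obs}[lemma]{Observation}
\newtheorem{defn}{Definition}
\newtheorem{hypo}{Hypothesis}
\newcommand{\MIS}{\mathcal{M}}

\title{Improved Lower Bounds for Dynamic Maximal Independent Set}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A maximal independent set (MIS) of a dynamic graph can be maintained in polylogarithmic time against an oblivious adversary, but no truly sublinear bound in $n$ is known against an adaptive one. Du and Zhang reduced online matrix--vector multiplication (OMv) to this problem, on the condition that the algorithm keeps a prescribed vertex in its MIS. We give a reduction that needs no such condition. Under the OMv hypothesis, every algorithm against an adaptive adversary needs $n^{1/2-o(1)}$ amortized update time, even if it uses fast matrix multiplication and edges are only inserted. More generally, the product of amortized update time and amortized recourse must be at least $n^{1-o(1)}$. So the elementary $O(n)$ algorithm is essentially optimal among all algorithms with subpolynomial recourse.
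\end{abstract}

\section{Introduction}

In the dynamic MIS problem, a graph on $n$ vertices changes one edge at a time, and we must report how a maximal independent set changes with it. The number of vertices that enter or leave the set is called the \emph{recourse}. An elementary deterministic algorithm counts the MIS neighbors of each vertex. It has $O(n)$ amortized update time and $O(1)$ amortized recourse.

After Censor-Hillel, Haramaty and Karnin \cite{CHK} asked for a faster sequential algorithm, Assadi, Onak, Schieber and Solomon \cite{AOSS} achieved $O(m^{3/4})$ amortized time deterministically, where $m$ is the number of edges. Du and Zhang \cite{DZ} improved this to $O(m^{2/3}\sqrt{\log m})$, and Gupta and Khan \cite{GK} to $O(m^{2/3})$. Against an oblivious adversary, polylogarithmic time is possible \cite{BDHSS,CZ}. Against an \emph{adaptive} adversary, which sees the MIS before choosing the next update, Chen, Fan and Zhang \cite{CFZ} recently obtained $\widetilde O(m^{5/8})$. On dense graphs, none of the adaptive bounds beats the elementary algorithm.

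Lower bounds are difficult because the algorithm may choose any MIS, including one that tells a reduction nothing. Du and Zhang \cite{DZ} gave what they called an imperfect reduction from OMv: it works only if the algorithm never removes one prescribed vertex. The closest work to ours is by Bernstein, Bhattacharya, Fischer, Kiss and Saranurak \cite{BBFKS}. Under hypotheses on Boolean matrix multiplication, they proved an amortized lower bound of $n^{1-o(1)}$ for combinatorial algorithms and $n^{\omega-2-o(1)}$ for general ones. The second bound is empty if $\omega=2$, and its exponent is at most $1/4$ by the recently announced $\omega\le 9/4$ \cite{OAI}. They showed that their approach cannot go further, and asked for a bound of $\Omega(n^{2.1})$ on the total time that holds even if $\omega=2$. (Their bound for the related maximal clique problem assumes the 3SUM or APSP hypothesis, both since refuted \cite{AV}.)

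We answer this question under the OMv hypothesis, with a total time of $n^{5/2-o(1)}$ for edge insertions alone. The bound follows from a trade-off: amortized time $T$ and amortized recourse $\rho$ must satisfy
\[
T\cdot\rho\ \ge\ n^{1-o(1)} ,
\]
and $\rho\le T$ because every change has to be reported. For fully dynamic algorithms our reduction loses only logarithmic factors. It solves OMv in time $\widetilde O(n^2T\rho)$, so it gives a polynomial lower bound as long as the exponent of OMv exceeds $2$.

The main idea is to make disobedience cost recourse. To switch a vertex $x$ off, we join it to somewhat more than $\rho$ auxiliary vertices that would otherwise be in the MIS. The algorithm may ignore this and select $x$ anyway. We therefore keep two copies of the graph. If the algorithm disobeys in both, we join the two offending vertices by an edge, and one of them must leave. The auxiliary sets form a cover-free family, so no replacement can take over the neighbors of the departing vertex, and many of them must enter the MIS. Thus one update costs the algorithm more than its recourse budget, which can happen only rarely. At all other times one copy is obedient, and its MIS reveals part of a matrix--vector product.

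Several ingredients come from earlier work. Assadi et al.\ \cite[Appendix A]{AOSS} insert an edge between two copies of a graph to force large recourse in a single update. Bernstein et al.\ \cite{BBFKS} use two copies so that one of them is informative, and eliminate parts of a complement graph according to the reported MIS. The cover-free family is that of Kautz and Singleton \cite{KS}. Our contribution is to force large recourse repeatedly, and to use this to simulate vertex updates in the amortized setting.

Section \ref{sec:full} proves the bound for fully dynamic algorithms. Section \ref{sec:inc} removes the need for edge deletions. Section \ref{sec:disc} discusses tightness and what remains open.

\section{$n^{1/2-o(1)}$ lower bound for fully dynamic MIS}\label{sec:full}

We work on a word RAM. The graph has $n$ fixed vertices and starts with no edges. The algorithm maintains an MIS $\MIS$ explicitly: after each update, it lists the vertices that entered or left $\MIS$. An \emph{incremental} algorithm has to support only edge insertions.

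\begin{defn}
Let $T,\rho\ge1$. A randomized algorithm is a \emph{$(T,\rho)$-algorithm} if the following holds for every $n^2\le U\le n^3$ and every adaptive adversary that makes at most $U$ updates. With probability at least $2/3$, every reported set is an MIS, the total time is at most $UT$, and the total recourse is at most $U\rho$. We call such a run \emph{good}.
\end{defn}

This covers deterministic amortized bounds. By Markov's inequality it also covers, up to constant factors, expected amortized bounds with error probability at most $1/10$. Since the changes must be listed, we may always take $\rho=T$.

In the \emph{OMv problem} we are given a Boolean $s\times s$ matrix $M$ and then $s$ Boolean vectors $v$, one at a time. Each Boolean product $Mv$ must be output before the next vector arrives.

\begin{hypo}[Henzinger, Krinninger, Nanongkai and Saranurak \cite{HKNS}]\label{hyp}
For no constant $\epsilon>0$ can OMv be solved in total time $O(s^{3-\epsilon})$ with error probability at most $1/3$.
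\end{hypo}

\begin{theorem}\label{thm:full}
Let $\alpha\ge0$ and $0\le\beta<1$ be constants. If there is a fully dynamic $(O(n^\alpha),O(n^\beta))$-algorithm, then OMv can be solved with high probability in total time $O(s^{2+\alpha+\beta}\log^2 s)$.
\end{theorem}

Under Hypothesis \ref{hyp} this gives $\alpha+\beta\ge1$, and taking $\beta=\alpha$ rules out every $\alpha<1/2$. Throughout the paper, $s$ is sufficiently large and $n=9s$. The theorem rests on the following lemma, which simulates vertex updates by edge updates.

\begin{lemma}\label{lem:sim}
Suppose there is a fully dynamic $(T,\rho)$-algorithm on $n$ vertices with $\rho\le s/\log^3 s$. Let $H$ be a graph on $2s$ vertices with no independent set of size $3$, and let $S=V(H)$ initially. Consider an adaptively chosen sequence of at most $6s^2$ operations, each of which adds a vertex to $S$, removes a vertex from $S$, or asks for an MIS of $H[S]$. The sequence can be processed in total time $O(s^2T\rho\log s)$ so that, with probability at least $2/3$, all answers are correct.
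\end{lemma}

We derive the theorem before proving the lemma.

\begin{proof}[Proof of Theorem \ref{thm:full}]
The graph $H=H(M)$ has a clique of \emph{rows} $a_1,\dots,a_s$ and a clique of \emph{columns} $b_1,\dots,b_s$. The row $a_i$ is adjacent to the column $b_j$ if and only if $M_{ij}=0$. Clearly $H$ has no independent set of size $3$.

When a vector $v$ arrives, we change $S$ so that it consists of all rows and the columns $b_j$ with $v_j=1$, and we set the output vector $y$ to $0$. While $S$ contains a row, we ask for an MIS $X$ of $H[S]$. There are three cases.
\begin{itemize}
\item If $X=\{a_i,b_j\}$, set $y_i=1$ and remove $a_i$ from $S$.
\item If $X=\{a_i\}$, remove $a_i$ from $S$.
\item If $X=\{b_j\}$, remove $b_j$ from $S$.
\end{itemize}

Call $(i,j)$ a \emph{witness} if $M_{ij}=v_j=1$. We maintain the following invariant.
\begin{quote}
$(\ast)$\quad If $y_i=1$, then there is a witness $(i,j)$. If $y_i=0$, then $a_i,b_j\in S$ for every witness $(i,j)$.
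\end{quote}
It holds initially. In the first case $(i,j)$ is a witness, because $b_j\in S$ and $X$ is independent. In the other two cases, maximality implies that the removed vertex is adjacent to all other vertices of $S$, so it is in no witness whose two vertices are both in $S$. Hence $(\ast)$ is preserved. At the end $S$ contains no row, so $y=Mv$.

For each vector, every vertex is added at most once and removed at most once, and we ask for an MIS at most $2s$ times. So $6s^2$ operations suffice for all $s$ vectors, and Lemma \ref{lem:sim} applies. We run $O(\log s)$ independent instances side by side and output the majority value of each coordinate. The products $Mv$ are unique, so this is correct with high probability.
\end{proof}

It remains to prove Lemma \ref{lem:sim}. Let $k=\lceil\log_2(3s)\rceil$ and fix a prime $p$ with $6k\le p\le12k$. Note that $p\ge12$ and $p=O(\log s)$. The integer $r\ge1$ will be chosen later.

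\begin{lemma}\label{lem:code}
There are a set $W$ of size $p^2r$ and subsets $C(0),\dots,C(3s-1)\subseteq W$, each of size $pr$, with the following property. For every index $x$ and every set $Z$ of at most three indices different from $x$,
\[
\Bigl|C(x)\setminus\bigcup_{z\in Z}C(z)\Bigr|\ \ge\ pr/2 .
\]
\end{lemma}

\begin{proof}
Let $f_x$ be the polynomial over $\mathbb F_p$ of degree less than $k$ whose coefficients are the binary digits of $x$. Put $W=\mathbb F_p\times\mathbb F_p\times[r]$ and
\[
C(x)=\{(t,f_x(t),i)\ :\ t\in\mathbb F_p,\ i\in[r]\}.
\]
Two distinct polynomials agree at fewer than $k$ points, so $|C(x)\cap C(z)|<kr$ for $z\ne x$. At least $(p-3k)r\ge pr/2$ elements of $C(x)$ therefore remain.
\end{proof}

All values $f_x(t)$ can be tabulated in time $O(s\log^2 s)$.

\begin{defn}\label{def:gadget}
A \emph{gadget} in a graph consists of two disjoint vertex sets, a \emph{core} and a \emph{block}. The block is a copy of $W$. The core vertices carry distinct numbers in $\{0,\dots,3s-1\}$, and each is either \emph{on} or \emph{off}. We require two properties.
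\begin{enumerate}
\item The core contains no independent set of size $4$.
\item Each off vertex $x$ is adjacent to all vertices of $C(x)$ in the block, and the block has no other incident edges.
\end{enumerate}
An off vertex that belongs to $\MIS$ is an \emph{intruder}. A gadget is \emph{clean} if it has no intruder. A \emph{link} is an edge that we insert between two intruders of disjoint gadgets.
\end{defn}

\begin{lemma}\label{lem:link}
In a good run, the insertion of a link has recourse at least $pr/2$.
\end{lemma}

\begin{proof}
After the insertion, at least one endpoint $x$ of the link is not in $\MIS$. Consider the gadget of $x$. Before the insertion $x$ was in $\MIS$, so no vertex of $C(x)$ was. After the insertion, let $Z$ be the set of intruders of this gadget. Then $x\notin Z$, and $|Z|\le3$ by the first property. By the second property, a vertex of $C(x)\setminus\bigcup_{z\in Z}C(z)$ has no neighbor in $\MIS$, so it now belongs to $\MIS$. By Lemma \ref{lem:code} there are at least $pr/2$ such vertices.
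\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sim}]
Let $r=\lceil\rho\rceil$, so that $p^2r\le s$. We build two disjoint gadgets, each with a copy of $H$ as its core. They use at most $6s$ vertices, and the other vertices stay isolated. In both gadgets, the on vertices are exactly those of $S$. To remove $x$ from $S$, we insert the edges from $x$ to $C(x)$ in both gadgets. To add $x$ to $S$, we delete these edges. Either operation takes $2pr$ updates.

To answer a query, we repeat the following step until one gadget is clean: choose an intruder in each gadget, insert the link between them, and then delete it. We return the part $X$ of $\MIS$ that lies in the core of a clean gadget.

In a good run this answer is correct. The set $X$ is independent, and $X\subseteq S$ because the gadget is clean. No link is present at this moment, so all neighbors of an on vertex lie in its own core. Hence every vertex of $S\setminus X$ has a neighbor in $X$.

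We now count the updates. Let $U=26s^2pr$, which lies between $n^2$ and $n^3$. We make our adversary stop after $U$ updates, and show that a good run never reaches this limit. Building the two copies of $H$ and performing all changes of $S$ takes at most
\[
4s^2+12s^2pr\ \le\ U/2
\]
updates. Let $L$ be the number of link insertions. Lemma \ref{lem:link} gives $L\cdot pr/2\le U\rho$. Since $pr\ge12\rho$, we have $L\le U/6$. The number of updates is thus at most $U/2+2L\le 5U/6$, so all operations are completed.

For each gadget we keep a list of its core vertices in $\MIS$, which has at most two entries. Our own work is then $O(1)$ per operation, per update and per reported change, plus $O(s^2)$ for initialization. A good run therefore takes time $O(UT)=O(s^2T\rho\log s)$. We abort any run that exceeds this bound or reaches an instruction that cannot be carried out. This does not affect good runs.
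\end{proof}

\section{$n^{5/2-o(1)}$ total time for incremental MIS}\label{sec:inc}

The reduction above deletes edges for two purposes: to switch vertices back on, and to remove links. We avoid the first by using a fresh block for each vector. The second is more serious. A permanent link lets a vertex in one copy dominate a vertex in another, so an intruder with many links could hide an entire clean copy. We prevent this with a third copy and a rule for choosing which intruders to link.

\begin{theorem}\label{thm:inc}
Let $\alpha,\beta\ge0$ be constants with $\epsilon=1-\alpha-\beta>0$. If there is an incremental $(O(n^\alpha),O(n^\beta))$-algorithm, then OMv can be solved with high probability in total time $O(s^{3-\epsilon/3}\log^3 s)$.
\end{theorem}

One run of the incremental algorithm will handle only some of the vectors.

\begin{lemma}\label{lem:inc}
Suppose there is an incremental $(T,\rho)$-algorithm on $n$ vertices. Let $1\le g\le s$ and $r=\lceil\rho g^2\rceil$, and assume that $q=\lfloor s/(p^2r)\rfloor\ge1$. Given $M$, we can compute $q$ products $Mv$ online in total time $O(s^2T+qs^2/g)$ so that, with probability at least $2/3$, all of them are correct.
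\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:inc}]
Take $g=s^{\epsilon/3}$. Then $r=O(s^{1-\alpha-\epsilon/3})$ and $q=\Omega(s^{\alpha+\epsilon/3}/\log^2 s)$. Split the $s$ vectors into $O(s/q)$ consecutive groups of at most $q$ vectors. Apply Lemma \ref{lem:inc} to each group, starting from the empty graph each time. The total time is
\[
O\!\left(\frac{s^3T}{q}+\frac{s^3}{g}\right)=O(s^{3-\epsilon/3}\log^2 s).
\]
With $O(\log s)$ independent instances per group and a majority vote, all groups are correct with high probability.
\end{proof}

The rest of this section proves Lemma \ref{lem:inc}.

\subsection{The construction}

The graph has three \emph{copies}. Each consists of the graph $H(M)$ and $q$ blocks $W_1,\dots,W_q$, which are initially isolated. Since $qp^2r\le s$, we can number the vertices of a copy by distinct elements of $\{0,\dots,3s-1\}$, in the same way in all three copies. Unused vertices stay isolated.

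The $\ell$-th vector is processed in \emph{round} $\ell$. In this round each copy acts as a gadget. Its block is $W_\ell$, and its core consists of the rows, the columns and the set
\[
R=W_1\cup\dots\cup W_{\ell-1}
\]
of earlier blocks. No edge touches $W_\ell$ before round $\ell$, so all core vertices are on when the round begins. To \emph{switch off} a core vertex $x$, we insert the edges from $x$ to $C(x)\subseteq W_\ell$ in all three copies. Thus the copies always have the same on vertices.

Let $D=\lceil s/g\rceil$. A vertex is \emph{saturated} if it is incident to at least $D$ links. A row or column is \emph{marked} in a round if at least one of its three copies is saturated when the round begins.

Round $\ell$, with input $v$, starts with $y=0$ and two preparation steps.
\begin{enumerate}
\item In each copy, insert the missing edges within $R$, so that $R$ is a clique. Switch off all vertices of $R$, all marked rows and columns, and all columns $b_j$ with $v_j=0$.
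\item Read the marked rows and columns of $M$ directly. Set $y_i=1$ for every witness $(i,j)$ such that $a_i$ or $b_j$ is marked.
\end{enumerate}
It then repeats the following three steps as long as some row is on.
\begin{enumerate}\setcounter{enumi}{2}
\item While no copy is clean, choose one intruder in each copy. Among these three, there are two that are both saturated or both unsaturated. Insert a link between those two.
\item Choose a clean copy. Let $X$ be the set of its core vertices in $\MIS$. Let $Y$ be the set of its on vertices that are joined by a link to a vertex of $\MIS$.
\item Act according to $X$.
\begin{enumerate}
\item If $X=\{a_i,b_j\}$, set $y_i=1$ and switch off $a_i$.
\item If $X=\{a_i\}$, or if $X=\emptyset$ and $a_i$ is an arbitrary on row, set $y_i=1$ if $M_{ij}=1$ for some $b_j\in Y$. Then switch off $a_i$.
\item If $X=\{b_j\}$, set $y_i=1$ for every $a_i\in Y$ with $M_{ij}=1$. Then switch off $b_j$.
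\end{enumerate}
\end{enumerate}
When no row is on, the round outputs $y$.

\subsection{Correctness and running time}

Every edge we insert is new. Indeed, a vertex is switched off at most once per round, and a link joins two vertices of an independent set. So there are fewer than $n^2$ updates. We take $U=n^2$ and consider a good run. Other runs are aborted as in Section \ref{sec:full}.

After step 1, each core is a union of three cliques. The block $W_\ell$ is incident only to the edges that switch vertices off in round $\ell$. Hence each copy is a gadget in the sense of Definition \ref{def:gadget} whenever a link is inserted, and Lemma \ref{lem:link} applies. In step 4 the set $X$ contains only on vertices, and these are rows and columns. So the cases of step 5 are exhaustive.

\begin{obs}\label{obs:dom}
In step 4, every on vertex of the chosen copy that is outside $X\cup Y$ has a neighbor in $X$.
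\end{obs}

\begin{proof}
Such a vertex $u$ is not in $\MIS$, so it has a neighbor in $\MIS$. As $u$ is on, it has no neighbor in $W_\ell$ or in a later block. As $u\notin Y$, the neighbor is not joined to $u$ by a link. It is therefore a core vertex of the same copy, and so belongs to $X$.
\end{proof}

\begin{lemma}
Every round outputs $Mv$.
\end{lemma}

\begin{proof}
Let $S$ be the set of on vertices. We show that invariant $(\ast)$ holds from the end of step 2 onwards. At that point, a witness $(i,j)$ with $y_i=0$ has an unmarked row and an unmarked column with $v_j=1$, so both are on.

Step 5 sets $y_i=1$ only for a row $a_i$ that has a witness, since every on column $b_j$ has $v_j=1$. It remains to check the witnesses of the vertex that is switched off.

In case (a) we set $y_i=1$, so there is nothing to check. In case (b), let $(i,j)$ be a witness with $b_j$ on. Then $b_j$ is not in $X$ and has no neighbor in $X$. By Observation \ref{obs:dom} we have $b_j\in Y$, so $y_i$ is set to $1$. In case (c), let $(i,j)$ be a witness with $a_i$ on. In the same way $a_i\in Y$, and $y_i$ is set to $1$.

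Thus $(\ast)$ is preserved. When no row is on, it implies $y=Mv$.
\end{proof}

The next two lemmas bound the work that the links cause.

\begin{lemma}\label{lem:marked}
In every round, at most $28s/g$ rows and columns are marked.
\end{lemma}

\begin{proof}
Let $L$ be the total number of links. The total recourse is at most $n^2\rho=81s^2\rho$. By Lemma \ref{lem:link} and $pr\ge12\rho g^2$,
\[
L\ \le\ \frac{162s^2\rho}{pr}\ \le\ \frac{14s^2}{g^2}.
\]
So at most $2L/D\le28s/g$ vertices ever become saturated.
\end{proof}

\begin{lemma}\label{lem:Y}
In step 4 we have $|Y|\le6D$, and $Y$ can be found in time $O(D)$.
\end{lemma}

\begin{proof}
First, every on vertex is unsaturated. The vertices that are saturated at the start of the round are switched off in step 1, and the links inserted during the round touch only off vertices.

Now suppose that an on vertex $u$ is linked to a vertex $x$. Then $u$ was also unsaturated when this link was inserted. By the rule in step 3, so was $x$. The link is therefore one of the first $D$ links at $x$.

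An endpoint of a link is a core vertex, and it stays in the core in all later rounds. The two other copies together have at most six core vertices in $\MIS$. So we find $Y$ by scanning the first $D$ links at each of these vertices.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:inc}]
Only the running time is left. The MIS algorithm takes time $O(s^2T)$, which also bounds the number of changes it reports. We store the adjacency matrix, the links at each vertex in order of insertion, and the list of core vertices in $\MIS$ for each copy. This costs $O(s^2)$ for initialization, $O(1)$ per insertion and per reported change, and $O(s)$ per round. Making $R$ a clique costs $O(s^2)$ over all rounds, because each pair is examined once.

In one round, step 2 takes time $O(s^2/g)$ by Lemma \ref{lem:marked}. Steps 3--5 are repeated at most $2s$ times, since each repetition switches off a row or a column. Apart from the insertions already counted, a repetition takes time $O(D)=O(s/g)$ by Lemma \ref{lem:Y}. The total is $O(s^2T+qs^2/g)$.
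\end{proof}

Taking $\beta=\alpha$ in Theorem \ref{thm:inc} gives the main result.

\begin{cor}
Under Hypothesis \ref{hyp}, for no constant $\epsilon>0$ can an MIS of an $n$-vertex graph be maintained under edge insertions against an adaptive adversary in total time $O(n^{5/2-\epsilon})$.
\end{cor}

\section{Discussion on Hardness}\label{sec:disc}

\subsection{Is the $\sqrt m$ barrier caused by the counters?}

Du and Zhang \cite{DZ} observed that keeping the exact number of MIS neighbors of every vertex costs $\Omega(\sqrt m)$ per update, and asked whether these counters are necessary. Since $m\le n^2$, Theorem \ref{thm:inc} shows that giving up the counters cannot help against an adaptive adversary, unless one also accepts polynomial recourse.

\begin{cor}
Assume Hypothesis \ref{hyp} and fix $\epsilon>0$. No incremental or fully dynamic MIS algorithm against an adaptive adversary has amortized recourse $n^{o(1)}$ and amortized update time $O(n^{1-\epsilon})$ or $O(m^{1/2-\epsilon})$.
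\end{cor}

Both exponents are tight. The elementary $O(n)$ fully dynamic algorithm and the $O(\sqrt m)$ incremental algorithm \cite{GK} remove at most one vertex from the MIS per update. All vertices start in the MIS, so additions never outnumber removals, and the amortized recourse is at most $2$.

\subsection{What remains open?}

Our bounds are conditional, but Theorem \ref{thm:full} does not depend on the exact form of Hypothesis \ref{hyp}. If OMv requires time $s^{\mu-o(1)}$ for some $\mu>2$, then fully dynamic MIS against an adaptive adversary requires amortized update time $n^{(\mu-2)/2-o(1)}$.

We do not determine the complexity when the recourse is unrestricted. Under Hypothesis \ref{hyp}, the amortized update time lies between $n^{1/2-o(1)}$ and $O(n)$. In terms of $m$, it lies between $m^{1/4-o(1)}$ and the $\widetilde O(m^{5/8})$ of \cite{CFZ}. Our reduction stops at $\sqrt n$ because switching off one vertex costs more than $\rho$ updates and settles only one row or column of the matrix. Any truly sublinear algorithm would have to use polynomial recourse. By \cite{BBFKS}, it would also have to be non-combinatorial under their hypothesis.

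\end{document}
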